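\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\X}{\operatorname{X}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\BLIP}{\operatorname{BLIP}}

\title[AC and Sobolev curves: a short proof]{A short proof of the Lipschitz post-composition criteria for AC and Sobolev curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric spaces, absolutely continuous curves, Lipschitz functions}
\subjclass[2020]{53C23, 46E35}

\begin{document}

\begin{abstract}
Oleinik and Tyulenev showed that, for $p\in[1,\infty]$, a map from a segment to a metric space is $p$-absolutely continuous as soon as all its post-compositions with real Lipschitz functions are. They also obtained a Sobolev version for complete separable targets. We give a short self-contained proof of both theorems. Bakhtin's zigzag construction, run between a $1$-Lipschitz function $f$ and its shift $f+\epsilon$, shows that a typical bounded $1$-Lipschitz function preserves the length of every subcurve of a given curve. One such function handles all exponents at once.
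\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve in $\mathbb{R}^n$ is exactly as regular as its coordinates. In a metric space $\X=(\X,\dd)$ the part of coordinates is played by the space $\LIP(\X)$ of real Lipschitz functions. This idea underlies the definitions of metric-valued BV and Sobolev maps due to L.~Ambrosio \cite{Amb} and Yu.~G.~Reshetnyak \cite{Re}, which ask for a common bound on the derivatives of all $1$-Lipschitz post-compositions. R.~D.~Oleinik and A.~I.~Tyulenev \cite{OT} discovered that, for absolutely continuous and Sobolev curves, this bound comes for free. Our aim is to give a simple proof of their results.

Fix $a<b$ and $p\in[1,\infty]$. We write $\gamma\in AC_p([a,b],\X)$ if the map $\gamma:[a,b]\to\X$ has a \emph{majorant} in $L_p([a,b])$, that is, a function $g\ge 0$ with
\begin{equation}\label{eq.majorant}
\dd(\gamma(\alpha),\gamma(\beta))\le\int_\alpha^\beta g(t)\,dt\quad\text{whenever } a\le\alpha\le\beta\le b.
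\end{equation}
The target is dropped from the notation when it is $\mathbb{R}$. \emph{The first main result} of \cite{OT} is the following criterion.

\begin{Th}\label{Th.AC}
For an arbitrary metric space $\X$, an exponent $p\in[1,\infty]$ and a map $\gamma:[a,b]\to\X$, the following are equivalent:
\begin{itemize}
\item[(1)] $\gamma\in AC_p([a,b],\X)$;
\item[(2)] $h\circ\gamma\in AC_p([a,b])$ for all $h\in\LIP(\X)$.
\end{itemize}
\end{Th}

Only (2)$\Rightarrow$(1) needs an argument. Ours has three steps.
\begin{itemize}
\item[(\textbf{ST}1)] Given a curve, we change any $1$-Lipschitz function by at most $\epsilon$ so that its variation along the curve is at least the distance between the endpoints minus $\epsilon$.
\item[(\textbf{ST}2)] Baire's theorem then gives one $1$-Lipschitz function $h$ that does this on all subcurves, with no error.
\item[(\textbf{ST}3)] Every majorant of $h\circ\gamma$ is therefore a majorant of $\gamma$.
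\end{itemize}

To state the outcome of (\textbf{ST}2), let $V$ denote the variation, and let $\BLIP_1(\X)$ be the complete metric space of bounded $1$-Lipschitz functions on $\X$ with the uniform distance.

\begin{Th}\label{Th.length}
For each $\gamma\in C([a,b],\X)$, rectifiable or not, there is a dense $G_\delta$ set $S\subset\BLIP_1(\X)$ such that
\begin{equation}\label{eq.length}
V_{h\circ\gamma}([\alpha,\beta])=V_\gamma([\alpha,\beta])\quad\text{for all } h\in S \text{ and } a\le\alpha<\beta\le b.
\end{equation}
\end{Th}

For rectifiable curves, residuality of the functions satisfying \eqref{eq.length} is part of \cite[Theorem 1.2]{OT}.

In the Sobolev setting one first has to find a continuous representative. The next statement is \cite[Theorem 1.3]{OT}, and we give it a short proof as well.

\begin{Th}\label{Th.rep}
Let $\X$ be complete and separable, and let $\gamma:[a,b]\to\X$. If each post-composition $h\circ\gamma$, $h\in\LIP(\X)$, agrees almost everywhere with a continuous function, then $\gamma$ agrees almost everywhere with a continuous map.
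\end{Th}

Together with Theorem \ref{Th.AC}, it yields \emph{the second main result} of \cite{OT}, stated there for $1<p<\infty$. Here $[\gamma]$ is the class of $\gamma$ modulo equality almost everywhere, and $W^1_p$ is recalled in Definition \ref{Def.Sobolev}.

\begin{Th}\label{Th.Sobolev}
For a complete separable metric space $\X$, an exponent $p\in[1,\infty]$ and a map $\gamma:[a,b]\to\X$, the following are equivalent:
\begin{itemize}
\item[(1)] $\gamma$ is Borel and $[\gamma]\in W^1_p([a,b],\X)$;
\item[(2)] $h\circ\gamma$ is Borel and $[h\circ\gamma]\in W^1_p([a,b])$ for all $h\in\LIP(\X)$.
\end{itemize}
\end{Th}

We now compare our argument with earlier ones. Both proofs of Theorem \ref{Th.AC} in \cite{OT} show first that the image of $\gamma$ has finite $\mathcal{H}^1$-measure, and then use rectifiability and the area formula. One continues with sawtooth functions on a decomposition of the image into arcs. The other invokes a theorem on typical Lipschitz images of rectifiable sets (see D.~Bate and J.~Tak\'a\v{c} \cite{BT}, and also \cite{Bate}). The idea of looking at typical elements of $\BLIP_1(\X)$ comes from these works, but we use none of their results.

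The closest predecessor is V.~I.~Bakhtin's elementary proof of the case $p=1$ \cite{Bah}. \emph{The alternating last-exit rule in our Lemma \ref{Lm.zigzag} is his} \cite[Lemma 4]{Bah}. He prescribes a function on larger and larger finite sets, each time zigzagging between the least and the greatest Lipschitz extensions of the values already chosen. These two barriers meet on the finite set. For this reason he raises the Lipschitz constant at every stage, estimates the gap between the barriers, and cuts the curve into pieces that avoid the set. To allow self-intersections, he also constructs a piecewise injective modification of the curve and repeats the argument for it.

Our simplification is to take $f$ and $f+\epsilon$ as the barriers. They never meet, so all of these auxiliary steps disappear. Earlier values are now kept only up to $\epsilon$, but this suffices because variation is lower semicontinuous. The resulting proof is the same for all $p$, and it uses neither Hausdorff measures nor derivatives.

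Among later developments, D.~M.~Stolyarov and A.~I.~Tyulenev \cite{ST} showed that the analogous criterion for bounded variation fails for discontinuous maps. Sobolev maps on more general source spaces are treated, with heavier tools, in \cite{Ol,Ty}. According to \cite{Ol}, a forthcoming paper of S.~V.~Pavlov on planar domains also reproves the one-dimensional Sobolev criterion; we have not seen that paper.

\section{Background and notation}

Throughout, $\X=(\X,\dd)$ is a nonempty metric space, and $\LIP_1(\X)$ is the set of $1$-Lipschitz functions $\X\to\mathbb{R}$. Null sets and sets of full measure refer to Lebesgue measure on $[a,b]$. A set of full measure is dense in $[a,b]$.

For a map $\gamma:[\alpha,\beta]\to\X$ and a partition $\T=\{\alpha=t_0<\dots<t_N=\beta\}$, put
\[
V_\gamma(\T):=\sum_{k=0}^{N-1}\dd(\gamma(t_k),\gamma(t_{k+1})),\qquad
V_\gamma([\alpha,\beta]):=\sup_{\T}V_\gamma(\T)\in[0,+\infty].
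\]
The variation is additive over adjacent segments. Summing \eqref{eq.majorant} over a partition shows that every majorant $g$ of $\gamma$ satisfies
\begin{equation}\label{eq.var_majorant}
V_\gamma([\alpha,\beta])\le\int_\alpha^\beta g(t)\,dt.
\end{equation}

We use the same definition of Sobolev curves as \cite{OT}. For $\X=\mathbb{R}$ it gives the classical space.

\begin{Def}\label{Def.Sobolev}
Let $\X$ be complete and separable, $p\in[1,\infty]$, and let $\gamma:[a,b]\to\X$ be Borel. We write $[\gamma]\in W^1_p([a,b],\X)$ if $\dd(x,\gamma(\cdot))\in L_p([a,b])$ for some $x\in\X$, and there are a nonnegative $g\in L_p([a,b])$ and a Borel set $E$ of full measure such that the inequality in \eqref{eq.majorant} holds for all $\alpha\le\beta$ in $E$.
\end{Def}

\begin{Remark}\label{Rem.Sobolev}
A Borel map $\gamma$ has its class in $W^1_p([a,b],\X)$ exactly when it agrees almost everywhere with a map in $AC_p([a,b],\X)$. Indeed, in Definition \ref{Def.Sobolev} the restriction $\gamma|_E$ is uniformly continuous, so it extends continuously to $[a,b]$, and the extension has the majorant $g$. The converse holds because $AC_p$-curves are bounded.
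\end{Remark}

\begin{Lm}\label{Lm.basic}
Let $\gamma:[a,b]\to\X$. If $h\circ\gamma$ is continuous for all $h\in\LIP(\X)$, then so is $\gamma$. The same holds with ``Borel'' in place of ``continuous''.
\end{Lm}

\begin{proof}
For a nonempty closed set $F\subset\X$, the preimage $\gamma^{-1}(F)$ is the zero set of $\operatorname{dist}(\cdot,F)\circ\gamma$. Hence it is closed in the first case and Borel in the second.
\end{proof}

\section{Lipschitz functions that preserve length}

\subsection{A zigzag in a thin strip}
The following lemma is the only construction needed for Theorem \ref{Th.AC}.

\begin{Lm}\label{Lm.zigzag}
Let $\alpha<\beta$, $\gamma\in C([\alpha,\beta],\X)$, $f\in\LIP_1(\X)$ and $\epsilon>0$. Then there are $h\in\LIP_1(\X)$ and a partition $\T$ of $[\alpha,\beta]$ such that
\[
f\le h\le f+\epsilon\qquad\text{and}\qquad V_{h\circ\gamma}(\T)\ge\dd(\gamma(\alpha),\gamma(\beta))-\epsilon.
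\]
\end{Lm}

\begin{proof}
Put $f_k:=f$ for even $k$ and $f_k:=f+\epsilon$ for odd $k$.

\emph{Step 1: the partition.} We choose times $t_k$, starting from $t_0:=\alpha$, and write $x_k:=\gamma(t_k)$ and $y_k:=f_k(x_k)$. If $t_k<\beta$, let $t_{k+1}$ be the largest $t\in[t_k,\beta]$ with
\begin{equation}\label{eq.rule}
|f_{k+1}(\gamma(t))-y_k|\ge\dd(\gamma(t),x_k).
\end{equation}
It exists because the set of such $t$ is closed and contains $t_k$. If $t_{k+1}<\beta$, then \eqref{eq.rule} fails on $(t_{k+1},\beta]$, and continuity gives
\begin{equation}\label{eq.after}
|f_{k+1}(\gamma(t))-y_k|\le\dd(\gamma(t),x_k)\quad\text{for } t\in[t_{k+1},\beta],\text{ with equality at } t=t_{k+1}.
\end{equation}
In this case $\dd(x_{k+1},x_k)=|y_{k+1}-y_k|\ge\epsilon-\dd(x_{k+1},x_k)$, so $\dd(x_{k+1},x_k)\ge\epsilon/2$. Since $\gamma$ is uniformly continuous, this can happen only finitely many times. We obtain a partition $\T=\{\alpha=t_0<\dots<t_n<t_{n+1}=\beta\}$ with $n\ge0$.

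\emph{Step 2: the function.} We have
\begin{equation}\label{eq.compatible}
|y_l-y_k|\le\dd(x_l,x_k)\quad\text{for } 0\le k<l\le n.
\end{equation}
Indeed, if $l-k$ is even, then $f_l=f_k$ and this function is $1$-Lipschitz. If $l-k$ is odd, then $f_l=f_{k+1}$ and we apply \eqref{eq.after} at $t=t_l$. Now truncate McShane's extension formula \cite{McS}:
\[
h(x):=\min\Bigl\{f(x)+\epsilon,\ \min_{0\le k\le n}\bigl(y_k+\dd(x,x_k)\bigr)\Bigr\},\qquad x\in\X.
\]
This is a minimum of $1$-Lipschitz functions, so $h\in\LIP_1(\X)$. Since $y_k+\dd(x,x_k)\ge f(x_k)+\dd(x,x_k)\ge f(x)$, we have $f\le h\le f+\epsilon$. By \eqref{eq.compatible} and $y_l\le f(x_l)+\epsilon$, we have $h(x_l)=y_l$ for $0\le l\le n$.

\emph{Step 3: the variation.} For $k<n$, the equality in \eqref{eq.after} gives $|h(x_{k+1})-h(x_k)|=\dd(x_{k+1},x_k)$. On the last segment, $|h-f_{n+1}|\le\epsilon$ and \eqref{eq.rule} give $|h(x_{n+1})-h(x_n)|\ge\dd(x_{n+1},x_n)-\epsilon$. Therefore
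\[
V_{h\circ\gamma}(\T)\ge\sum_{k=0}^{n}\dd(x_{k+1},x_k)-\epsilon\ge\dd(\gamma(\alpha),\gamma(\beta))-\epsilon.\qedhere
\]
\end{proof}

\subsection{Typical functions}

\begin{proof}[Proof of Theorem \ref{Th.length}]
For rational $\alpha<\beta$ in $[a,b]$ and $m\in\mathbb{N}$, put
\[
U_{\alpha,\beta,m}:=\bigl\{h\in\BLIP_1(\X):V_{h\circ\gamma}([\alpha,\beta])>\dd(\gamma(\alpha),\gamma(\beta))-1/m\bigr\}.
\]
This set is open, because $h\mapsto V_{h\circ\gamma}(\T)$ is continuous for each partition $\T$. It is dense by Lemma \ref{Lm.zigzag}. By Baire's theorem, the intersection $S$ of these countably many sets is a dense $G_\delta$ set. Each $h\in S$ satisfies
\begin{equation}\label{eq.key}
\dd(\gamma(\alpha),\gamma(\beta))\le V_{h\circ\gamma}([\alpha,\beta])
\end{equation}
for rational $\alpha<\beta$. Approximating a segment from inside and using the continuity of $\gamma$, we get \eqref{eq.key} for all $a\le\alpha<\beta\le b$. Summing \eqref{eq.key} over the segments of a partition gives $V_\gamma([\alpha,\beta])\le V_{h\circ\gamma}([\alpha,\beta])$. The opposite inequality holds because $h$ is $1$-Lipschitz.
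\end{proof}

\begin{Remark}
An element of $S$ can also be built explicitly. List the rational segments in $[a,b]$ as $[\alpha_j,\beta_j]$, $j\ge1$, each infinitely often, and set $h_0:=0$, $\epsilon_1:=1$. Lemma \ref{Lm.zigzag}, applied to $\gamma|_{[\alpha_j,\beta_j]}$, $h_{j-1}$ and $\epsilon_j$, gives a function $h_j$ and a partition $\T_j$ into $N_j$ segments. Put $\epsilon_{j+1}:=\epsilon_j/(2N_j)$. Then the $h_j$ converge uniformly to some $h\in\BLIP_1(\X)$ with $0\le h-h_j\le\epsilon_j/N_j$. Hence $V_{h\circ\gamma}(\T_j)\ge\dd(\gamma(\alpha_j),\gamma(\beta_j))-2\epsilon_j$ for all $j$, and so $h\in S$.
\end{Remark}

\section{Recovering $AC_p$-regularity from post-compositions}

\begin{proof}[Proof of Theorem \ref{Th.AC}]
If $g$ is a majorant of $\gamma$ and $h$ is $L$-Lipschitz, then $Lg$ is a majorant of $h\circ\gamma$. Thus (1) implies (2).

Assume (2). By Lemma \ref{Lm.basic}, $\gamma$ is continuous. Take $h\in S$ from Theorem \ref{Th.length}, and let $g\in L_p([a,b])$ be a majorant of $h\circ\gamma$. By \eqref{eq.key} and by \eqref{eq.var_majorant} applied to $h\circ\gamma$,
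\[
\dd(\gamma(\alpha),\gamma(\beta))\le V_{h\circ\gamma}([\alpha,\beta])\le\int_\alpha^\beta g(t)\,dt\quad\text{for all } a\le\alpha<\beta\le b.
\]
Hence $\gamma\in AC_p([a,b],\X)$.
\end{proof}

\begin{Remark}
The proof shows that, for $h\in S$, the curves $\gamma$ and $h\circ\gamma$ have the same majorants. If $\gamma$ is absolutely continuous, its least majorant, the metric speed $|\dot\gamma|$, therefore equals $|(h\circ\gamma)'|$ almost everywhere.
\end{Remark}

\section{Recovering $W^1_p$-regularity from post-compositions}

In this section $\X$ is complete and separable. We begin with a folklore fact. Its proof is a device familiar from the theory of proximity spaces (compare \cite{Ef}).

\begin{Lm}\label{Lm.sequence}
Let $(x_n)$ be a sequence in $\X$ such that $(h(x_n))$ converges in $\mathbb{R}$ for all $h\in\LIP(\X)$. Then $(x_n)$ converges.
\end{Lm}

\begin{proof}
Suppose that the sequence is not totally bounded. Then it has a subsequence $(z_j)$ whose mutual distances are at least some $\epsilon>0$. The function $h:=\operatorname{dist}(\cdot,\{z_2,z_4,\dots\})$ vanishes at $z_j$ for even $j$ and is at least $\epsilon$ at $z_j$ for odd $j$, contrary to the assumption. So the sequence is totally bounded and, by completeness, has a cluster point $x$. The numbers $\dd(x,x_n)$ converge by assumption, and their limit must be $0$.
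\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.rep}]
For $h\in\LIP(\X)$, let $u_h\in C([a,b])$ agree with $h\circ\gamma$ almost everywhere.

\emph{Step 1: one exceptional set serves all $h$.} Let $D\subset\X$ be countable and dense. There is a set $E$ of full measure such that the restriction of $\dd(z,\gamma(\cdot))$ to $E$ is continuous for every $z\in D$. If $t_n\to t$ within $E$, then
\[
\limsup_{n\to\infty}\dd(\gamma(t_n),\gamma(t))\le2\dd(z,\gamma(t))\quad\text{for all } z\in D,
\]
so $\gamma|_E$ is continuous. For any $h\in\LIP(\X)$, the restrictions of $h\circ\gamma$ and $u_h$ to $E$ are thus continuous and agree on a dense subset of $E$. Hence $h\circ\gamma=u_h$ everywhere on $E$.

\emph{Step 2: the representative.} For each $t\in[a,b]$ choose points $t_n\in E$ tending to $t$, with $t_n=t$ if $t\in E$. By Step 1, $h(\gamma(t_n))\to u_h(t)$ for all $h\in\LIP(\X)$. By Lemma \ref{Lm.sequence}, the limit $\overline\gamma(t):=\lim_n\gamma(t_n)$ exists. We have $\overline\gamma=\gamma$ on $E$, and $h\circ\overline\gamma=u_h$ for all $h\in\LIP(\X)$. By Lemma \ref{Lm.basic}, $\overline\gamma$ is continuous.
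\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.Sobolev}]
The implication (1)$\Rightarrow$(2) follows from Remark \ref{Rem.Sobolev} and the easy half of Theorem \ref{Th.AC}.

Assume (2). By Lemma \ref{Lm.basic}, $\gamma$ is Borel. By Remark \ref{Rem.Sobolev}, each $h\circ\gamma$, $h\in\LIP(\X)$, agrees almost everywhere with some $u_h\in AC_p([a,b])$. Theorem \ref{Th.rep} gives a continuous map $\overline\gamma\in[\gamma]$. The continuous functions $h\circ\overline\gamma$ and $u_h$ agree almost everywhere, hence everywhere. So $\overline\gamma\in AC_p([a,b],\X)$ by Theorem \ref{Th.AC}, and $[\gamma]\in W^1_p([a,b],\X)$ by Remark \ref{Rem.Sobolev}.
\end{proof}

\end{document}
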